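\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bb{\mathfrak b}
\newcommand\n{\mathfrak n}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\reg{\mathrm{reg}}
\newcommand\quo{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\numberwithin{equation}{section}
\title{On completions of Goldman's twist flows in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The moduli space of flat $SU(2)$-connections on a surface has a complete system of commuting polynomial Hamiltonians whose flows are given by finite Fourier sums. We prove that for $SU(n)$, $n\geq3$, no such system exists on any surface with boundary and negative Euler characteristic. The same holds for every compact simple group outside the odd orthogonal series.
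\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a compact simple simply connected Lie group of rank $r$. Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$ and $b$ boundary components. The moduli space of flat connections
$$M=M_K(\Sigma)=\Hom(\pi_1\Sigma,K)/K$$
carries the Atiyah--Bott--Goldman Poisson bracket. By a {\it polynomial} on $M$ we mean a conjugation invariant polynomial in the matrix coefficients of holonomies. For $SU(n)$ these are the polynomials in traces. Class functions of the boundary holonomies are Casimir functions, and a general symplectic leaf has dimension
$$2N=-\chi(\Sigma)\dim K-br.$$

Cut $\Sigma$ into pairs of pants and take the class functions of the holonomies along the cutting curves. For $K=SU(2)$ they have three properties, due to Goldman \cite{Go}:
\begin{itemize}
\item[(a)] They are Poisson commuting polynomials.
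\item[(b)] Their flows are twists along the curves. So every polynomial on $M$ is a finite sum of exponentials along each trajectory.
\item[(c)] Exactly $N$ of them are independent on a general leaf.
\end{itemize}
These properties underlie the toric description of $M$ by Jeffrey and Weitsman, and their count of Bohr--Sommerfeld fibers, which reproduces the Verlinde formula \cite{JW1,JW2}.

In higher rank (a) and (b) survive, but (c) fails: each pair of pants has $(\dim K-3r)/2$ further degrees of freedom. The resulting incomplete torus action was studied, for instance, in \cite{HJ}. This leaves the problem of supplying the missing Hamiltonians. We formulate it without asking that the system come from curves at all.

\begin{defi}
A real polynomial $f$ on $M$ is {\it trigonometric} if, for every polynomial $u$ and every Hamiltonian trajectory $x(\theta)$ of $f$, the function $u(x(\theta))$ is a finite linear combination of exponentials $e^{i\beta\theta}$, $\beta\in\R$. The frequencies and their number may depend on $u$ and on the trajectory.

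A {\it complete system} is a collection of $N$ commuting real polynomials that are algebraically independent over the boundary class functions. A {\it twist system} is a complete system of trigonometric polynomials.
\end{defi}

Geometrically, the general complex level sets of a twist system are unions of algebraic tori on which the flows are translations, see Proposition \ref{Prop:Fourier}.

There are reasons to expect twist systems, at least for $SU(n)$. On $\mathfrak{su}_n^*$ the Gelfand--Zeitlin system has the analogs of (a)--(c) for every $n$, by Guillemin--Sternberg \cite{GS} and Kostant--Wallach \cite{KW}. On Hitchin components, Sun, Wienhard and Zhang \cite{SWZ} extended the twist flows by flows internal to the pairs of pants. Toric degenerations give half-dimensional torus actions on dense subsets of many spaces, see Harada--Kaveh \cite{HK} and Hoffman--Lane \cite{HL}. The last two methods do not provide polynomial Hamiltonians. Our main result shows that this cannot be repaired while keeping (b).

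\begin{Thm}\label{Thm:main}
Suppose that $\Sigma$ has nonempty boundary and that the Lie algebra of $K$ is not isomorphic to any $\mathfrak{so}_{2n+1}$, $n\geq1$. Then $M_K(\Sigma)$ has no twist system. In particular, $M_{SU(n)}(\Sigma)$ has a twist system if and only if $n=2$.
\end{Thm}

It follows that on a closed surface Goldman's system cannot be completed piece by piece.

\begin{Cor}\label{Cor:closed}
Let $K,\Sigma$ be as in Theorem \ref{Thm:main}. Suppose $\Sigma$ is embedded in a closed oriented surface $\widehat\Sigma$ so that all components of the complement have negative Euler characteristic. Then no complete system on $M_K(\Sigma)$ pulls back to trigonometric polynomials on $M_K(\widehat\Sigma)$.
\end{Cor}

This applies to a pair of pants bounded by three distinct curves of a pants decomposition, and to a one-holed torus. Two cases are not decided here: the groups $Spin(2n+1)$, $n\geq2$, and arbitrary systems on closed surfaces.

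The obstruction is an inequality, Theorem \ref{Thm:ineq}. When a root takes the value $1$ on a boundary holonomy, a family of $2$-spheres in the symplectic leaf collapses. We show that a twist system produces a circle action near a general such sphere. Its two fixed points bound the degrees of all divisors preserved by the system. These degrees are given by vectors of the root lattice, and outside type $B$ such vectors are too long.

Two of our devices are borrowed. Turning commuting flows into a torus action on a finite cover goes back to Knop \cite{Kn} and is used in \cite{KW}. Describing local systems by configurations of flags is the method of Fock and Goncharov \cite{FG}.

The paper is organized as follows. Section \ref{S:prelim} introduces a cross-section of the character variety and computes its divisor classes. Section \ref{S:torus} constructs the torus action. Section \ref{S:wall} proves the inequality, and Section \ref{S:proofs} deduces the results above. Section \ref{S:open} discusses the remaining cases, and Section \ref{S:notation} lists the notation.

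\section{Preliminaries}\label{S:prelim}
In Sections \ref{S:prelim}--\ref{S:wall} we assume $b\geq1$ and $r\geq2$. Subsection \ref{SS:char} recalls standard facts. In Subsection \ref{SS:cross} we study the cross-section, and in Subsection \ref{SS:walls} its walls.

\subsection{Character varieties}\label{SS:char}
Let $G$ be the complexification of $K$, and $H$ the complexification of a maximal torus $H_c\subset K$. Let $W$ be the Weyl group and $\Delta$ the root system. The group $\pi=\pi_1\Sigma$ is free of rank $m\geq2$. Denote the boundary loops by $c_1,\dots,c_b$, and put $X=\Hom(\pi,G)\quo G$. The real form $K$ defines a conjugation $u\mapsto\bar u$ on functions. Every nonempty open subset of $M$ is Zariski dense in $X$.

A representation is {\it good} if its orbit is closed and its stabilizer is the center. Any other representation takes values in a subgroup $G'$ that is either a proper parabolic or the centralizer of a noncentral semisimple element. There are finitely many classes of such $G'$, and each gives a subset of codimension at least $(m-1)\dim G/G'$. This is at least $2$ in the first case and at least $4$ in the second. Since $\C[X]$ is factorial, the complement of the good locus has codimension at least $2$ in $X$ as well.

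We use the following facts, see \cite{AMM,AKM,GHJW}.
\begin{itemize}
\item[(P1)] The bracket of invariant functions is given by an invariant algebraic bivector field on $\Hom(\pi,G)$ that is real on $\Hom(\pi,K)$.
\item[(P2)] If $\rho$ has finite stabilizer, then $\rho\mapsto\rho(c_1)$ is a submersion at $\rho$, and $H^1(\Sigma,\mathfrak g_\rho)\to H^1(\partial\Sigma,\mathfrak g_\rho)$ is surjective.
\item[(P3)] The good points of $X$ with prescribed semisimple boundary classes form a symplectic manifold whose components are leaves. If one writes $\rho(c_j)=g_jt_jg_j^{-1}$ with $t_j\in H$, the symplectic form is given by an expression that is regular in $(\rho,g_j,t_j)$.
\end{itemize}

\subsection{The cross-section}\label{SS:cross}
Put $R=\{\rho\mid\rho(c_1)\in H\}$, and let $R^\reg$ be the part where $\rho(c_1)$ is regular. Then $G\times_HR^\reg$ is a finite \'etale $W$-cover of a principal open subset of $\Hom(\pi,G)$. In particular, $R^\reg$ is smooth and affine.

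\begin{Prop}\label{Prop:factorial}
The variety $R^\reg$ is irreducible. Every $H$-stable divisor on it is the divisor of an $H$-semiinvariant rational function.
\end{Prop}
\begin{proof}
If $b\geq2$, then $c_1$ belongs to a basis of $\pi$, so $R^\reg=H^\reg\times G^{m-1}$ is factorial.

Let $b=1$. Write $c_1=[x_1,x_2]\cdots[x_{m-1},x_m]=\ell_1\cdots\ell_{2m}$ as a product of letters. Let $\widetilde R$ be the variety of pairs $(\rho,\bb)$, where $\bb$ is a Borel subalgebra normalized by $\rho(c_1)$. Its open part $\widetilde R^\reg$, where $\rho(c_1)$ is regular semisimple, is $G\times_HR^\reg$.

Put $g_k=\rho(\ell_1\cdots\ell_k)$ and $\bb_k=g_k\bb$, and let $\n_k$ be the nilradical of $\bb_k$. If $\ell_k=x_j$, then $\ell_{k+2}=x_j^{-1}$, and
$$s_j=g_{k+2}g_{k-1}^{-1}=g_{k+1}g_k^{-1}$$
carries $(\bb_{k-1},\bb_k)$ to $(\bb_{k+2},\bb_{k+1})$. The words defining the $s_j$ form a basis of $\pi$. The identifications
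\begin{equation}\label{eq:ident}
k-1\sim k+2,\qquad k\sim k+1
\end{equation}
connect all the indices $0,\dots,2m$. So a point of $\widetilde R$ is the same as a closed polygon of Borel subalgebras together with elements $s_j$ pairing its sides.

Stratify $\widetilde R^\reg$ by the relative positions $w_j$ of $(\bb,\rho(x_j)\bb)$. Let $e_j$ be the codimension of the corresponding Bruhat cell. It equals $\dim(\n_{k-1}\cap\n_k)$ whenever $\ell_k=x_j^{\pm1}$.

To estimate the strata, fix $\bb$, with group $B$ and nilradical $\n$. Consider the map $\prod_jBw_jB\to G/B$, $\rho\mapsto\rho(c_1)B$, at a point over $eB$. Vary $\rho(x_j)$ by left and right multiplication by $B$. One finds that $\zeta\in\n$ annihilates the image of the differential exactly when the elements $g_k^{-1}\zeta$ agree modulo $\n$ along (\ref{eq:ident}). Hence the corank is
$$\dim\bigcap_k\n_k\leq\min_je_j.$$
The codimension of the stratum is at least $\sum e_j$ minus the corank. So strata with $\sum e_j\geq2$ have codimension at least $2$, unless $m=2$, $e_1=e_2=1$ and the corank is $1$. In that case $s_1,s_2$ preserve the line $\bigcap\n_k$. Then $\rho(c_1)$ centralizes a nonzero nilpotent element, which is impossible on $\widetilde R^\reg$.

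Suppose $\sum e_j\leq1$. Paired sides have no common vertex, so the polygons of the given type form an irreducible variety. For a fixed polygon each $s_j$ runs over a coset of a connected group. Thus the stratum is irreducible, if nonempty. In particular, $\widetilde R^\reg$ is irreducible, and so is $R^\reg$, because $H$ is connected.

The open stratum is open in a principal torus bundle over an open subset of $(G/B)^{2m}$. So its Picard group is generated by line bundles pulled back through the maps $\bb_k$. Since $\bb_k=g_k\bb$, all of them are isomorphic to bundles pulled back through $\bb$. The closure of a stratum of codimension $1$ is the zero divisor of a section of such a bundle, the equation of a Bruhat divisor. Its multiplicity is $1$, since the corank there is $0$.

So every $G$-stable divisor is the divisor of a rational section of a bundle pulled back from $G/B$. The section is $G$-invariant, since $G$ is connected and has no characters. Its restriction to $R^\reg$ is the required function.
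\end{proof}

Put $Y^\reg=R^\reg\quo H=X\times_{H/W}H^\reg$. This is a normal affine Poisson variety with an action of $W$. Let $Y$ be its closure in $R\quo H$. Let $Y_c\subset Y$ be the compact set of points represented by homomorphisms to $K$. The boundary holonomies give a map
$$\kappa:Y\to H\times(G\quo G)^{b-1}.$$
By (P1), a trajectory of a real element of $\C[Y^\reg]$ that starts in $Y_c$ stays in a compact fiber of $\kappa|_{Y_c}$.

Divisors on $Y^\reg$ correspond to $H$-stable divisors on $R^\reg$, because both are determined on the good locus. For such a divisor $D$ let $\mu(D)$ be the weight of its equation. Lemma \ref{Lem:degree} will show that it does not depend on the equation. The center of $G$ acts trivially on $R$, so
\begin{equation}\label{eq:lattice}
\mu(D)\in\Z\Delta.
\end{equation}
Also $\mu(wD)=w\mu(D)$ for $w\in W$.

\subsection{Walls}\label{SS:walls}
Let $R^+$ consist of the good $\rho\in R$ such that $\rho(c_2),\dots,\rho(c_b)$ are regular semisimple and at most one pair of roots takes the value $1$ on $\rho(c_1)$. By (P2), $Y^+=R^+/H$ is a smooth open subset of $Y$, and $\kappa$ is a submersion on it. The {\it walls} $\{\alpha(\rho(c_1))=1\}$, $\alpha\in\Delta$, are smooth divisors of $Y^+$, and distinct walls are disjoint. The set $Y_c\cap Y^+$ is open in the real locus of $Y^+$.

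\begin{Lem}
Every wall meets $Y_c$.
\end{Lem}
\begin{proof}
Let $n\in K$ represent a Coxeter element $w$, and let $t\in(\ker\alpha)^\circ\cap K$ be general. If $b\geq2$, choose a unitary $\rho$ sending $c_1$ to $t$ and another basis element to $n$. If $b=1$, write $t=[t',n]$ with $t'\in H_c$, and send $x_1,x_2$ to $t',n$ and the other generators to $1$.

In both cases the image contains $n$ and an element of $H$ killed by at most one pair of roots. The element $w$ has no nonzero fixed vectors, and its orbits in $\Delta$ have at least three elements. So the stabilizer of $\rho$ is finite. By (P2), the nearby unitary representations whose value on $c_1$ is conjugate into $\ker\alpha$ form a set of real codimension $3$. Those with noncentral stabilizer have codimension at least $4$, so some of them are good.

This completes the proof for $b=1$. For $b\geq2$, the remaining conditions hold on a dense open subset of the irreducible variety $(\ker\alpha)^\circ\times G^{m-1}$, in which unitary points are Zariski dense.
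\end{proof}

Fix a root $\alpha$ and a component $E$ of its wall that meets $Y_c$. Then $E\cap Y_c$ is Zariski dense in $E$. Near $E$, the real function $\epsilon=i(\alpha-\alpha^{-1})(\rho(c_1))$ is an equation of $E$.

Let $V$ be the image of $E$ in $X\times H$. The fiber of $Y\to X\times H$ over a point of $V$ lies in $E$ and is the quadric
$$Q=Z_G(\rho(c_1))/H\cong\{x_1^2+x_2^2+x_3^2=1\}\subset\C^3.$$
We call $Q$ {\it real} if it meets $Y_c$. In that case $S=Q\cap Y_c$ is the unit sphere.

By (P3), the symplectic forms define a regular $2$-form $\omega$ along the fibers of $\kappa|_{Y^+}$. Off the walls it is inverse to the bracket. Along $E$ its kernel is $TQ$.

\begin{Lem}\label{Lem:degree}
If $D$ is a divisor on $Y^\reg$ with closure $\overline D$ in $Y^+$, then $\mathcal O(\overline D)$ has degree $\pm\langle\mu(D),\alpha^\vee\rangle$ on $S$. The sign depends only on the orientation of $S$.
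\end{Lem}
\begin{proof}
The equation of $D$ is a rational section of the line bundle on $R^+/H$ associated with $\mu(D)$. Near $S$ its divisor differs from $\overline D$ by a multiple of the principal divisor $E$. On $S=Z_K(\rho(c_1))/H_c$ the bundle is the homogeneous one with weight $\mu(D)$.
\end{proof}

\section{The torus action}\label{S:torus}
In this section and the next, $f_1,\dots,f_N$ is a twist system. We use its defining property only for trajectories starting in some nonempty open subset of $M$. We first obtain a torus action on a finite extension of $\C(Y)$. Then we find where it is regular, and describe the divisors where it is not.

\subsection{Fourier expansions}
Put $L=\C(Y)$ and $\partial_i=\{f_i,\cdot\}$. Let $F\subset L$ be the common kernel of the $\partial_i$. These derivations are linearly independent, so $F$ is the algebraic closure of $\C(f,\kappa)$ in $L$, and $L/F$ has transcendence degree $N$.

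\begin{Prop}\label{Prop:Fourier}
There are a finite Galois extension $F'/F$, with group $\Gamma$, and a subgroup $\Lambda\cong\Z^N$ of $(F')^N$ with the following properties.
\begin{enumerate}
\item In the field $L'=L\otimes_FF'$ one has $F'\cdot\C[Y]=\bigoplus_{\gamma\in\Lambda}F'z^\gamma$, a Laurent polynomial ring, with $\partial_iz^\gamma=\gamma_iz^\gamma$.
\item $\Gamma$ acts faithfully on $\Lambda$.
\item The bracket respects the $\Lambda$-grading, and the derivations $d_\gamma:a\mapsto\{a,z^\gamma\}/z^\gamma$ of $F'$ commute.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $u\in\C[X]$. Along a trigonometric trajectory, one of the Wronskians $\det(\partial_i^{j+l}u)_{0\leq j,l\leq k}$ vanishes. By Baire's theorem and Zariski density, one of them vanishes identically. So $\partial_i$ has a minimal polynomial on $u$ over $\ker\partial_i$. At a general point of $M$ it specializes to the minimal differential equation of a bounded function. Hence its roots are simple, and $u=\sum u_\chi$ is a sum of eigenvectors of $\partial_i$ in an algebraic closure of $L$.

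For any $j$ we have
$$(\partial_i-\chi)\partial_ju_\chi=(\partial_j\chi)u_\chi.$$
Since $\partial_ju$ is also a sum of eigenvectors, $\partial_j\chi=0$. So the eigenvalues lie in $\overline F$, and $\overline F\cdot\C[X]=\overline F\cdot\C[Y]$ is spanned by joint eigenvectors. The ratio of two eigenvectors with the same eigenvalue lies in $\overline F$, so the eigenspaces are lines. The joint eigenvalues form a finitely generated monoid $\Lambda$.

Let $u$ be real, and let $\partial$ be a general real linear combination of the $\partial_i$. At general points of $M$, the minimal polynomial of $\partial$ on $u$ has real coefficients and imaginary roots. So it is even or odd, and the set of eigenvalues occurring in $u$ is symmetric. Thus $\Lambda$ is a group. Its rank is the transcendence degree $N$.

Let $F'$ be generated over $F$ by the coordinates of all $\gamma\in\Lambda$. The components $u_\gamma$ of $u$ are obtained by applying to $u$ polynomials in the $\partial_i$ with coefficients in $F'$. This gives (1) and (2).

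Hamiltonian fields of elements of $F'$ are $F'$-linear combinations of the $\partial_i$. So the ring in (1) is closed under the bracket. Put $\psi=\{z^\gamma,z^{\gamma'}\}z^{-\gamma-\gamma'}$. The Jacobi identity gives $\partial_i\psi=\pm[d_\gamma,d_{\gamma'}]f_i\in F'$. But $\partial_i\psi$ has no constant term. So it vanishes for all $i$, and (3) follows.
\end{proof}

Call a prime divisor of $Y^\reg\cup Y^+$ {\it vertical} if a nonzero element of $\C[f,\kappa]$ vanishes on it. The set of vertical divisors is $W$-stable.

\begin{Cor}\label{Cor:nonzero}
Some vertical divisor $D\subset Y^\reg$ has $\mu(D)\neq0$.
\end{Cor}
\begin{proof}
The action of $H$ on $R^\reg$ is nontrivial, so some divisor $D_0$ has nonzero weight. By normality, $F\cdot\C[Y]$ is the localization of $\C[Y^\reg]$ at $\C[f,\kappa]\setminus0$. It becomes factorial over $F'$. Taking norms, we see that $|\Gamma|D_0$ is linearly equivalent to a combination of vertical divisors. Principal divisors have weight $0$.
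\end{proof}

\subsection{Regularization}
The torus $T=\Hom(\Lambda,\C^\times)$ acts on $L'$ by Poisson automorphisms. Denote its maximal compact subgroup by $T_c$.

The components $u_\gamma$ of all $u\in\C[Y]$ generate a finitely generated algebra. Let $Z$ be the spectrum of its integral closure in $L'$. Then $T\rtimes\Gamma$ acts on $Z$, the action of $T$ is faithful, and there is a morphism $p:Z\to Y$.

Call a prime divisor $D$ of $Y^\reg\cup Y^+$ {\it polar} if some $u_\gamma$ is not integral over its local ring $\mathcal O_D$. There are finitely many polar divisors, and conjugation permutes them. Let $Y^\circ$ be their complement in $Y^+$.

\begin{Prop}\label{Prop:etale}
\begin{enumerate}
\item Polar divisors are vertical, and $E$ is not polar.
\item Let $D$ be a vertical divisor that is not polar, and $D'\subset Z$ a prime divisor over it. Then $T$ preserves $D'$ and acts on it with finite kernel.
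\item The morphism $p$ is finite and \'etale over $Y^\circ$.
\item If $p(x)\in Y^\circ\cap Y_c$, then $p(T_cx)\subset Y_c$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $D$ is not vertical, then $F\subset\mathcal O_D$. The ring $\mathcal O_D\otimes_FF'$ is finite \'etale over $\mathcal O_D$ and contains all $u_\gamma$. So $D$ is neither polar nor a branch divisor.

Let $x$ be any point over a general point of $Y_c$. The joint flow through $x$ multiplies $z^\gamma$ by $\exp\sum\theta_i\gamma_i(x)$. For real $\theta$ its projection stays in $Y_c$, so all $\gamma_i(x)$ are imaginary. Since the $\partial_i$ are independent at $x$, the real flow sweeps out $T_cx$. This proves (4) for such $x$. Integration over $T_c$ then gives
$$|u_\gamma(x)|\leq\max_{Y_c}|u|.$$
So the coefficients of the characteristic polynomial of $u_\gamma$ over $L$ are bounded at general points of $Y_c$. As $E\cap Y_c$ is Zariski dense in $E$, they have no pole along $E$. This proves (1).

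In (2), $D'$ is a component of the zero set of an invariant function, so it is $T$-stable. Let a subtorus fix $D'$ pointwise. It acts on the normal line at a general point by a character. The invariant function shows that a power of this character is trivial. So the subtorus acts trivially on $Z$, and hence is trivial.

If $\sigma\in\Gamma$ fixes $D'$ pointwise, then $\sigma t\sigma^{-1}t^{-1}$ lies in that finite kernel for every $t\in T$. So $\sigma$ centralizes $T$, and $\sigma=1$. Thus $p$ is finite over $Y^\circ$ and unramified in codimension $1$. Purity of the branch locus gives (3). Now (4) follows by continuity.
\end{proof}

\subsection{Polar divisors}
Let $h$ be an equation of the sum of the polar divisors of $Y^\reg$. The function $\bar h$ has the same divisor and the opposite weight. So $h\in\C[Y^\reg]$, and $\bar h=\lambda h$ for a unit $\lambda$.

By Proposition \ref{Prop:etale}(1), $h\bar h$ is a unit of the Laurent polynomial ring. So it lies in some $F'z^\gamma$. Being real on orbits of $T_c$, it has $\gamma=0$. Thus
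\begin{equation}\label{eq:hh}
h\bar h\in F.
\end{equation}

\begin{Prop}\label{Prop:ruled}
Let $D\subset Y^\reg$ be a polar divisor such that $\kappa|_D$ is dominant. Then $\{h,\cdot\}$ induces a nonzero locally nilpotent derivation of $\C[D]$. The resulting action of the additive group fixes every point of $D\cap Y_c$.
\end{Prop}
\begin{proof}
{\it Step 1.} Put $\tau=\sqrt{h\bar h}=h\sqrt\lambda$ and $F''=F'(\tau)$. Extend the valuation of $D$ to a valuation $\nu$ of $L'(\tau)$, so that $\nu(\tau)=1$. The residue field of $F$ contains $\C(\kappa)$, and its transcendence degree is at least $\dim D-N$. So we can choose $a_2,\dots,a_N\in F\cap\mathcal O_D$ whose residues are algebraically independent over $\C(\kappa)$. Put $a_1=\tau$. Elements of $F''$ expand into Puiseux series in $\tau$ with coefficients algebraic over $\C(\kappa,a_2,\dots,a_N)$.

Choose a basis $\gamma^1,\dots,\gamma^N$ of $\Lambda$, and let $\xi_i$ be the dual basis of the Lie algebra of $T$. Put $J_{ij}=d_{\gamma^i}a_j$. Then
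$$X_j:=\{a_j,\cdot\}=\sum_iJ_{ij}\xi_i,$$
and $J$ is invertible. The $X_j$ preserve the ring $\mathcal O_D[\sqrt\lambda]$.

Each $u_\gamma$ equals $P(X_1,\dots,X_N)u$ for a polynomial $P$ over $F''$. Therefore the elements
$$(d_\gamma a_j)^nu_\gamma=P(X_1,\dots,X_N)X_j^nu$$
have valuation bounded below independently of $n$. It follows that $\nu(J_{ij})\geq0$.

Each $u_\gamma$ is also obtained from $u$ by a polynomial in the $\xi_i$ with rational coefficients. If $\nu(\det J)$ were $0$, this would give $\nu(u_\gamma)\geq0$ for all $u,\gamma$. The group $\Gamma$ permutes the $u_\gamma$ and acts transitively on the valuations of $L'$ over $D$. So $D$ would not be polar. Hence $\nu(\det J)>0$.

{\it Step 2.} The fields $d_{\gamma^i}=\sum_jJ_{ij}\,\partial/\partial a_j$ commute. So they preserve the dual volume form $da_1\wedge\dots\wedge da_N/\det J$. This means that
$$\sum_jJ_{ij}\frac{\partial\log\det J}{\partial a_j}=\sum_j\frac{\partial J_{ij}}{\partial a_j}.$$
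The coefficient of $\tau^{-1}$ is $\nu(\det J)\,J_{i1}|_{\tau=0}$ on the left and $0$ on the right. Hence $\nu(d_\gamma\tau)>0$ for all $\gamma$.

Any $u\in\C[Y^\reg]$ is annihilated by a finite product of operators $X_1-d_\gamma\tau$. So $\nu(X_1^ku)>0$ for some $k$. In the residue field, both $\lambda$ and $\lambda^{-1}$ are thus killed by powers of $X_1$, which forces $X_1\lambda=0$. There we also have $X_1=\sqrt\lambda\,\{h,\cdot\}$. So $\{h,\cdot\}$ is locally nilpotent on $\C[D]$. It is nonzero, because $dh$ and $d\kappa$ are independent at a general point of $D$.

{\it Step 3.} Let $x\in D\cap Y_c$. The function $\lambda$ is constant on the orbit of $x$. Choose $c\in\C$ with $c+\bar c\lambda(x)\neq0$. Along this orbit, the Hamiltonian field of the real function $ch+\bar c\bar h$ is a nonzero constant multiple of $\{h,\cdot\}$. Its real trajectory through $x$ is both bounded and polynomial, so it is constant.
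\end{proof}

\section{Behavior along a wall}\label{S:wall}
The aim of this section is the following statement.

\begin{Thm}\label{Thm:ineq}
For every root $\alpha$,
$$\sum_D|\langle\mu(D),\alpha^\vee\rangle|\leq4,$$
where $D$ runs over the vertical prime divisors of $Y^\reg$.
\end{Thm}

The main point is that polar divisors miss a general quadric $Q\subset E$. We prove this in Subsection \ref{SS:miss}, after a lemma on the sphere.

\subsection{Polynomials on the sphere}
\begin{Lem}\label{Lem:sphere}
Let $\phi$ be a nonconstant real polynomial on $Q=\{x_1^2+x_2^2+x_3^2=1\}$. Suppose all components of its general complex level curves are isomorphic to $\C$ or $\C^\times$. Then, after a real rotation, $\phi$ is a polynomial in $x_3$.
\end{Lem}
\begin{proof}
The integral closure of $\C[\phi]$ in $\C[Q]$ is the ring of a smooth rational affine curve without nonconstant units. So it is a polynomial ring, and it has a real generator. Replacing $\phi$ by this generator, we may assume that general level curves are irreducible.

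Let $d$ be the order of the pole of $\phi$ along the conic at infinity. The leading form of $\phi$ has at most two zeros on this conic, which has no real points. So it has two conjugate zeros of equal multiplicity. After a rotation and a rescaling it equals $x_3^d$.

Rescale the curve $\{\phi=a\}$ by $a^{-1/d}$ and let $a\to+\infty$. It converges to the union of the $d$ conics
$$x_3=\zeta,\qquad x_1^2+x_2^2=-\zeta^2,\qquad\zeta^d=1.$$
The circle $|x_1+ix_2|=1$ on each conic deforms to a loop on $\{\phi=a\}$. The form $dx_3\wedge d\log(x_1+ix_2)$ is regular on $Q$. Its quotient by $d\phi$ has period
$$\frac{2\pi i}{d}\,a^{1/d-1}(\zeta+o(1))$$
on this loop. The first homology group of the curve is cyclic, so the ratios of these periods are real. Hence $d\leq2$.

If $d=1$, we are done. If $d=2$, a rotation about the $x_3$-axis gives $\phi=x_3^2+cx_3+c'x_1+c''$. For $c'\neq0$ a general level curve is a smooth curve $x_2^2=q(x_3)$ with $\deg q=4$, and has genus $1$. So $c'=0$.
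\end{proof}

\subsection{Polar divisors miss the quadrics}\label{SS:miss}
Choose a prime divisor $E'\subset Z$ over $E$.

\begin{Lem}\label{Lem:circle}
There is a one-dimensional subtorus $T_1\subset T$ that acts nontrivially on $E'$ and fixes all functions pulled back from $V$.
\end{Lem}
\begin{proof}
By Proposition \ref{Prop:etale}, a general $T$-orbit in $E'$ has dimension $N$. It lies in a $2N$-dimensional fiber of $\kappa$, and it is isotropic by continuity. The form $\omega$ has rank $2N-2$ there. So the tangent space of the orbit meets $\ker\omega=TQ$ nontrivially.

The torus preserves $\ker\omega$. Therefore it acts on the field of first integrals of this distribution, which is the algebraic closure of $\C(V)$ in $\C(E')$. We have just seen that this rational action has general stabilizers of positive dimension. For a torus, the general stabilizer is the kernel of the action. Take $T_1$ inside this kernel.
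\end{proof}

\begin{Prop}\label{Prop:miss}
A general real quadric $Q\subset E$ lies in $Y^\circ$.
\end{Prop}
\begin{proof}
Suppose not. Then there are a polar divisor $D\subset Y^\reg$ and a component $C$ of $\overline D\cap E$ that dominates $V$. In particular, $\kappa|_D$ is dominant.

{\it Step 1.} Divide $h\bar h$ by a power of $\epsilon$ to get a function $\delta$ with neither zero nor pole along $E$. By (\ref{eq:hh}), $\delta$ is real and $T$-invariant. Near $E$ it is regular, and its zero set is the union of the polar divisors. So $\phi=\delta|_Q$ is nonconstant for a general real $Q$.

The part of $E'$ over $\{\phi\neq0\}\subset Q$ is a finite \'etale cover of this set, and $T_1$ acts on it preserving $\phi$. A smooth connected affine curve with a nontrivial action of $\C^\times$ is $\C$ or $\C^\times$. The same is then true of its smooth finite images. So Lemma \ref{Lem:sphere} applies to $\phi$.

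Consequently, every component of $\overline D\cap Q$ is of one of two kinds. It is either a conic $\{x_3=c\}\cong\C^\times$, or a line that meets $S$ transversally at one of the points $(0,0,\pm1)$.

{\it Step 2.} Take a general point $x_0\in C$ lying on a real quadric. Choose coordinates $(\epsilon,\kappa',y,z,\eta)$ on $Y^+$ at $x_0$ as follows:
\begin{itemize}
\item $(\epsilon,\kappa')$ are real coordinates on the target of $\kappa$;
\item the $2N-2$ functions $y$ are real and pulled back from $X$, and $v=(\kappa',y)$ are coordinates on $V$;
\item $C=\{\epsilon=\eta=0\}$.
\end{itemize}
Since $x_0$ is general, a branch of $\overline D$ has a holomorphic Puiseux parametrization $\sigma(s,v,z)$, given by $\epsilon=s^q$ and $\eta=\eta(s,v,z)$.

Apply the flow of Proposition \ref{Prop:ruled} to $\sigma$. In an affine embedding of $Y$ the result is a nonconstant polynomial in the time $\theta$. Its coefficients have poles only along $s=0$. Replace $s$ by a root of it, and rescale $\theta$ by a suitable power of $s$. We get a holomorphic map $\Psi(\theta,s,v,z)$ to $Y$ that is polynomial in $\theta$, equals $\sigma$ at $\theta=0$, and still depends on $\theta$ at $s=0$. Moving $x_0=(v_0,z_0)$ slightly, with $v_0$ real, we may assume that $\Psi(\cdot,0,v_0,z_0)$ is nonconstant.

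For $s\neq0$ the vector $\partial_\theta\Psi$ is a multiple of the Hamiltonian field of $h$. So it is $\omega$-orthogonal to the vectors $\partial_{y_i}\Psi$, which are tangent to $D$ and to the fiber of $\kappa$. By continuity this remains true for $s=0$ and small $\theta$. There the vectors $\partial_{y_i}\Psi$ span the tangent space to the fiber of $\kappa$ modulo $TQ$. Hence $\partial_\theta\Psi\in TQ$. Thus $\Psi(\cdot,0,v,z)$ is a polynomial curve in the quadric over $v$.

A polynomial map to $\C^\times$ is constant. So, by Step 1, $\Psi(\cdot,0,v_0,z_0)$ maps $\C$ onto a line. This line meets $S$ transversally at a point $P=\Psi(\theta_0,0,v_0,z_0)$.

{\it Step 3.} Fix $z=z_0$ and $\kappa'=\kappa'_0$. For $s=0$ we have $y\circ\Psi=y$. So near $(\theta_0,0)$ the equation $y\circ\Psi=y_0$ has a solution $y=y(\theta,s)$. Let $\Psi_s(\theta)$ be the resulting point.

Complete $(\epsilon,v)$ to real coordinates at $P$ by two functions $q_1,q_2$. By transversality, the map
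$$\theta\mapsto(\operatorname{Im}q_1,\operatorname{Im}q_2)(\Psi_s(\theta))\in\R^2$$
has, for $s=0$, an isolated zero of nonzero index at $\theta_0$. So it has a zero for small real $s\neq0$. All coordinates of the corresponding point are real, so this point lies in $D\cap Y_c$. It also lies on a nonconstant orbit of the additive group. This contradicts Proposition \ref{Prop:ruled}.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:ineq}}
Let $Q$ be a general real quadric. It is simply connected and lies in $Y^\circ$. So some component $Q'\subset E'$ of $p^{-1}(Q)$ maps isomorphically onto $Q$. The torus $T_1$ acts nontrivially on $Q'$. By Proposition \ref{Prop:etale}(4), its compact circle preserves the preimage of $S$ in $Q'$.

A small invariant neighborhood of this sphere in $Z$ maps isomorphically onto a neighborhood $U$ of $S$ in $Y^+$. We obtain a faithful holomorphic circle action on $U$. It preserves $\C[f,\kappa]$, and hence every vertical divisor. It has exactly two fixed points $P,P'$ on $S$.

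At a fixed point the circle acts trivially on $TY^+/TQ$, since it fixes $\epsilon$ and acts trivially on $V$. On $TQ=TS\otimes\C$ it has two opposite weights, and these are $\pm1$ by faithfulness. So there are local coordinates $w_+,w_-$ of weights $1,-1$, with all other coordinates invariant. The germs $\{w_+=0\}$ and $\{w_-=0\}$ at $P$ and $P'$ are four germs of hypersurfaces.

Let $D$ be a vertical divisor. Choose a reduced local equation of $\overline D$ at $P$ that is an eigenfunction of the circle. Write it as $w_+^jw_-^l\psi$, where $j,l\in\{0,1\}$ and $\psi$ is divisible by neither $w_+$ nor $w_-$. An eigenfunction of nonzero weight is divisible by one of them. So $\psi$ is invariant, and the equation has weight $n_P=j-l$. Define $n_{P'}$ in the same way.

The degree of an equivariant line bundle on $S$ is, up to sign, the difference of its weights at the two fixed points. By Lemma \ref{Lem:degree},
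$$|\langle\mu(D),\alpha^\vee\rangle|=|n_P-n_{P'}|.$$
This is at most the number of our four germs contained in $\overline D$. Each germ lies in at most one prime divisor. Summing over $D$ proves the theorem.\qed

\section{Proofs of the main results}\label{S:proofs}
It remains to compare Theorem \ref{Thm:ineq} with (\ref{eq:lattice}).

\begin{Lem}\label{Lem:roots}
Let $\Delta$ be an irreducible root system of rank $r\geq2$, and $\alpha$ a root of minimal length. Suppose that a nonzero $W$-orbit $\Omega\subset\Z\Delta$ satisfies $\sum_{\mu\in\Omega}|\langle\mu,\alpha^\vee\rangle|\leq4$. Then $\Delta$ has type $B_r$, and $\Omega$ is the set of short roots.
\end{Lem}
\begin{proof}
Normalize the invariant form by $|\alpha|^2=1$. Squared lengths in $\Z\Delta$ are then integers, and the vectors of length $1$ are the roots of minimal length. Let $k$ be the squared length of the elements of $\Omega$.

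The reflection in $\alpha$ reverses the signs of the numbers $\langle\mu,\alpha^\vee\rangle$. So the positive ones add up to at most $2$, and the sum of the squares of all of them is at most $8$. Since $W$ acts irreducibly, this sum equals $4k|\Omega|/r$. Hence $k|\Omega|\leq2r$.

The set $\Omega$ spans the space and has sum zero, so $|\Omega|>r$. Thus $k=1$, and there are at most $2r$ roots of minimal length. In rank at least $2$ this happens only in type $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The hypothesis implies $r\geq2$. Suppose that a twist system exists. By Corollary \ref{Cor:nonzero}, some vertical divisor has weight $\mu\neq0$. By (\ref{eq:lattice}), $\mu\in\Z\Delta$. Every element of $W\mu$ is the weight of a vertical divisor. So Theorem \ref{Thm:ineq} and Lemma \ref{Lem:roots} show that $\Delta$ has type $B_r$, a contradiction.

For $SU(2)$, the traces along the interior curves of a pants decomposition form a twist system \cite{Go}.
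\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:closed}]
Choose a faithful homomorphism $\pi_1\widehat\Sigma\to SU(2)$, which exists by \cite{BGSS}. Compose it with a principal homomorphism $SU(2)\to K$, and call the result $\rho$. Nonabelian free subgroups of $SU(2)$ are dense. So the restriction of $\rho$ to each component of $\widehat\Sigma\setminus\Sigma$ has finite stabilizer.

By excision and Poincar\'e duality, $H^2(\widehat\Sigma,\Sigma;\mathfrak k_\rho)=0$. Hence restriction of representations to $\Sigma$ is a submersion at $\rho$. So the image of the Poisson map $M_K(\widehat\Sigma)\to M_K(\Sigma)$ contains an open set.

Suppose a complete system pulls back to trigonometric polynomials. Then it satisfies the trigonometric condition on all trajectories starting in this open set. That is all the proof of Theorem \ref{Thm:main} uses.
\end{proof}

\section{Some open problems}\label{S:open}
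In type $B_r$ our argument gives a restriction rather than a contradiction. The nonzero weights of vertical divisors must be the short roots, each occurring once. We do not know whether this can happen for $r\geq2$.

\begin{Conj}
Theorem \ref{Thm:main} holds for $Spin(2r+1)$, $r\geq2$.
\end{Conj}

A closed surface has no boundary holonomy to vary. So the method says nothing there about systems that are not adapted to a subsurface.

\begin{Conj}
If $r\geq2$ and $\Sigma$ is closed of genus at least $2$, then $M_K(\Sigma)$ has no twist system.
\end{Conj}

One may ask the same question for a single symplectic leaf. Our proof uses the polynomial dependence of the system on the boundary holonomy.

\section{Notation and conventions}\label{S:notation}
Varieties are defined over $\C$. The word ``general'' means outside a proper algebraic subset. A function is real if it takes real values on unitary points.

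\medskip
\begin{tabular}{ll}
$X$ & the character variety of $G$\\
$R$, $Y$ & the cross-section and the main component of $R\quo H$\\
$Y^\reg$, $Y^+$, $Y_c$ & the regular part, the smooth part with walls, the unitary part\\
$\kappa$ & the boundary holonomy map\\
$E$, $Q$, $S$ & a component of a wall, a quadric in it, its real sphere\\
$\mu(D)$ & the weight of the equation of a divisor $D$\\
$F$, $\Lambda$, $T$ & the field of integrals, the frequency lattice, its torus\\
$p:Z\to Y$ & the model on which $T$ acts\\
$Y^\circ$ & the complement of the polar divisors in $Y^+$
\end{tabular}

\end{document}
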